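\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[KdV equation]{Completeness of the two-sided continuous binary Darboux transformation for the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L25, 37K15, 37K35, 35Q53}
\keywords{KdV equation, Darboux transformation, soliton gas, primitive potential.}

\begin{abstract}
We construct a two-sided continuous binary Darboux transformation and prove that it is complete. For almost every $E$, any bounded smooth KdV solution, with no asymptotics assumed at either infinity, is the transform of a solution with no spectrum below $E$. The limits of multisoliton solutions turn out to be exactly the solutions generated by one linear singular integral equation on the real line. This equation is uniquely solvable for all $(x,t)$, and its data are given in closed form by the initial profile. We also characterize the solutions whose two norming measures can be taken finite. They include solutions with Anderson localized initial data, but not all limits of multisolitons. In particular, the primitive potentials of Dyachenko, Zakharov and Zakharov do not exhaust the closure of the multisoliton potentials.
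\end{abstract}
\maketitle

\section{Introduction}

Our subject is the \emph{binary Darboux transformation} for the \emph{Korteweg--de Vries equation} (KdV)
\begin{equation}
\partial_t q-6qq'+q'''=0, \label{KdV}
\end{equation}
and the question of which solutions it can produce. In its classical form, also called double commutation, it inserts or deletes finitely many eigenvalues of the Schr\"odinger operator $L_q=-\partial_x^2+q$; see \cite{Deift,GT,MS}. Rybkin \cite{Ryb23} replaced the finite list of norming constants by a measure, and proposed the resulting \emph{continuous} transformation as a framework for soliton gases \cite{Ryb25}. His construction is one-sided. It needs a Jost solution at $+\infty$ and yields solutions that decay there, so it cannot describe a gas filling the whole line.

The natural home for such gases is the closure of the multisoliton potentials, introduced by Lundina \cite{Lundina} and Marchenko \cite{Mar91}. Marchenko reduced the Cauchy problem in this class to a singular integral equation on the real line, provided that this equation is uniquely solvable (see also \cite[Section 4, comment 9]{Ryb23}). Solvable equations of a similar kind were later obtained, for several Lax operators, under structural conditions on the spectrum \cite{BM94,BM97,Kud}. Kotani \cite{Kotani} constructed the flow on the whole closure by another route, using tau functions on a complex contour around the negative spectrum. Global solutions are now known for much more general data \cite{KKZ,Wang}. These existence theorems do not provide norming data that live on the spectrum.

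Dyachenko, D.~Zakharov and V.~Zakharov \cite{DZZ} started from such data. They dressed the zero solution with two functions, playing the role of right and left norming constants, and called the results \emph{primitive potentials}; radiation was added in \cite{ZZ}. Beyond the short-range and step-type settings, the converse passage from a potential to its norming data has been carried out for particular classes. These include integrable reflectionless potentials \cite{HMM} (cf.\ \cite{GKZ}), finite-gap potentials \cite{Nabelek}, and data with finite-gap asymptotics \cite{GJZZ,Zhu}. The general problem with two dressing functions, and the inability of dressing to solve a Cauchy problem, are both singled out in \cite[Section 4, comment 10]{Ryb23}.

We solve the converse problem with no assumption on asymptotics, spectral type or multiplicity. The main new point is that a norming measure must be allowed to be \emph{infinite} on part of its support. With this freedom, the dressings of zero are exactly the limits of multisolitons (Theorem \ref{T1}), and every bounded solution is a dressing of a solution with no spectrum below a given level (Theorem \ref{T3}). Theorem \ref{T4} tells exactly when finite measures suffice. They do for the Anderson model, and they do not for a condensate placed next to an infinite train of solitons.

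The algebra that we use is known: it is the operator form of the Darboux transformation due to Marchenko \cite{Mar88} and A.~Sakhnovich \cite{Sak}. Our use of Dirichlet solutions is a continuous relative of the Dirichlet deformations of Gesztesy, Simon and Teschl \cite{GST}. The new ingredients are an exact formula for the transformed Green's function (Proposition \ref{green}) and a transformation that removes the low spectrum of the whole-line operator and of one half-line operator simultaneously.

Sections \ref{notation} and \ref{review} collect notation and known facts. The results are stated and discussed in Section \ref{main}. Section \ref{algebra} contains the algebra and Section \ref{twosided} the Green's function formula. We add spectrum in Section \ref{adding} and remove it in Section \ref{removing}. The proofs are completed in Section \ref{proofs}. Section \ref{examples} gives examples and the counterexample. Two auxiliary lemmas are proved in the Appendix.

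\section{Notation}\label{notation}

A prime denotes $\partial_x$, and $W\{f,g\}=fg'-f'g$. We write $\chi_S$ for an indicator function and $\chi_\pm=\chi_{\R_\pm}$. Time runs over an interval $I\ni0$. The case $I=\{0\}$ is allowed, and then all conditions on $t$-derivatives are void. Potentials are real and $C^\infty$, and measures are nonnegative.

Hilbert spaces are real and separable. They are complexified when necessary, and $\ip{\cdot}{\cdot}$ is then extended \emph{bilinearly}. The rank one operator $\ip{g}{\cdot}f$ is written $fg^*$. Integrals of vectors and operators over unbounded intervals are weak integrals. Invertible means boundedly invertible. A function and the operator of multiplication by it share one symbol. Components and blocks relative to $\HH=\HH_+\oplus\HH_-$ are written $f_\pm$, $D_{++}$, and so on, and $J(f_+,f_-)=(f_+,-f_-)$.

\section{Brief review of Weyl theory and reflectionless potentials}\label{review}

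\subsection{Weyl theory}
Call $q$ \emph{semibounded} if $L=L_q$ is bounded below on $C_c^\infty$. Then $L$ is limit point at $\pm\infty$. In particular, if $f,g,Lf,Lg$ are square integrable near $\pm\infty$, then $W\{f,g\}\to0$ there. Let $\psi_\pm(x,\lambda)$ be the Weyl solutions and $m_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$. The diagonal Green's function is $G(x,x;\lambda)=\psi_+\psi_-/W\{\psi_+,\psi_-\}$, and
\[
G(\lambda):=G(0,0;\lambda)=-1/(m_++m_-).
\]
We denote by $\rho$ and $\sigma_\pm$ the measures of the Herglotz functions $G$ and $m_\pm$. We need four standard facts (see \cite{Teschl} for background).

\smallskip
\noindent\textbf{(W1)} Let $L^\pm$ be the Dirichlet operators on $\R_\pm$, and let $\theta(x,\lambda)$ be the solution with $\theta(0)=0$, $\theta'(0)=1$. The map $U_\pm u=\pm\int_{\R_\pm}u\theta\dd x$ is unitary from $L^2(\R_\pm)$ onto $L^2(\sigma_\pm)$. It diagonalizes $L^\pm$ and sends $\psi_\pm(\cdot,\zeta)/\psi_\pm(0,\zeta)$ to $1/(\lambda-\zeta)$. Hence the closed span $\ZZ$ of the functions $G(\cdot,0;\zeta)$ is
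\[
\ZZ=\{u:\ (U_+u,U_-u)=(F,F)\text{ for some }F\in L^2(\sigma_++\sigma_-)\}.
\]
The resolvents of $L$ and $L^-\oplus L^+$ differ by a rank one operator acting in $\ZZ$. The space $\ZZ$ reduces both operators, and they coincide on $\ZZ^\perp$.

\smallskip
\noindent\textbf{(W2)} If $L\psi=\lambda\psi$ has a real solution without zeros, then $L\ge\lambda$. Also, $L\ge E$ if and only if $\rho((-\infty,E))=0$. In that case, for $\lambda<E$, the $\psi_\pm$ have no zeros, the $m_\pm$ increase, and $m_++m_-<0$. So the $m_\pm$ are bounded on bounded subsets of $(-\infty,E)$.

\smallskip
\noindent\textbf{(W3)} Let $\mathbf v_\pm=(\psi_\pm(0),\psi_\pm'(0))^T$. The spectral matrix of $L$ is the measure of
\[
\mathbf M=\frac{\mathbf v_+\mathbf v_-^T+\mathbf v_-\mathbf v_+^T}{2\det(\mathbf v_+,\mathbf v_-)}.
\]
The modulus of the reflection coefficient is $|R|=|\det(\mathbf v_+,\overline{\mathbf v_-})/\det(\mathbf v_+,\mathbf v_-)|$, taken at $\lambda+\mathrm i0$. Suppose a second potential has Weyl vectors proportional to $\mathbf S(\lambda)\mathbf v_\pm$, where $\mathbf S$ is analytic near an open interval, real on it, and $\det\mathbf S=1$. Then $\mathbf M$ becomes $\mathbf S\mathbf M\mathbf S^T$. Thus on that interval the two operators are unitarily equivalent and have the same $|R|$.

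\smallskip
\noindent\textbf{(W4)} The point evaluation $\delta_x$ is continuous on the form domain of $L$, and $G(x,x;\lambda)=\ip{(L-\lambda)^{-1}\delta_x}{\delta_x}$. For a given $E$ put
\[
\Pi=\chi_{(-\infty,E)}(L),\qquad k(x)=\Pi\delta_x .
\]
Then $f(x)=\ip{k(x)}{f}$ for $f\in\Ran\Pi$, and $-k''+qk=Lk$.

\subsection{The Lax pair}
Equation \eqref{KdV} is the compatibility condition of
\begin{equation}
-\psi''+q\psi=\lambda\psi,\qquad \partial_t\psi=(2q+4\lambda)\psi'-q'\psi. \label{Lax}
\end{equation}

\begin{definition}
A smooth solution $q$ of \eqref{KdV} on $\R\times I$ is \emph{bounded} if $q,q',q''$ are bounded in $x$, locally uniformly in $t$. It is \emph{regular} if each $q(\cdot,t)$ is semibounded and, for nonreal $\lambda$, a solution of \eqref{Lax} that is a Weyl solution at $t=0$ remains one for all $t$.
\end{definition}

Bounded solutions are regular, since $(\psi,\psi')$ then obeys a linear ODE in $t$ with bounded coefficients. By (W3), the spectrum of a regular solution does not depend on $t$. By continuity in $\lambda$, Weyl solutions are also preserved for real $\lambda$ below the spectrum.

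\subsection{The closure of the multisoliton potentials}
Let $\mathcal R_h$ be the set of potentials with $L_q\ge-h^2$ and $R=0$ a.e.\ on $(0,\infty)$.

\begin{proposition}[\cite{Lundina,Mar91}; see also \cite{HMR,Kotani}]\label{ML}
$\mathcal R_h$ is the locally uniform closure of the multisoliton potentials with eigenvalues in $[-h^2,0)$. Its elements satisfy $-2h^2\le q\le0$, and their derivatives of each order are bounded in terms of $h$. The formula
\begin{equation}
m_\pm(-z^2)=-z+\int\frac{\mathrm d\nu(s)}{z\mp s},\qquad \operatorname{Re}z>0, \label{nu}
\end{equation}
is a bijection between $\mathcal R_h$ and the measures $\nu$ on $(-h,h)$ with $\int(h^2-s^2)^{-1}\dd\nu\le1$.
\end{proposition}

In particular, $L_q\ge0$ and $R=0$ on $(0,\infty)$ force $q=0$.

\section{Main theorems}\label{main}

We begin with the zero background. Let $\mu$ be a finite measure on $[-h,h]\setminus\{0\}$. A \emph{Cauchy operator} is a bounded self-adjoint operator $C$ on $L^2(\mu)$ with kernel $1/(s+r)$, in the sense that
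\begin{equation}
s\,Cf+C(sf)=\int f\dd\mu. \label{cauchy}
\end{equation}
By induction, for every polynomial $p$,
\begin{equation}
C(pf)(s)=p(-s)\,Cf(s)+\int\frac{p(r)-p(-s)}{r+s}f(r)\dd\mu(r). \label{clark}
\end{equation}
(This way of handling singular kernels is familiar from rank one perturbation theory \cite{LT}.) We call $(\mu,a,C)$ \emph{admissible} if $a\in L^\infty(\mu)$, $sa(s)\ge0$, and $a+C$ is invertible.

\begin{theorem}[The closure of the multisolitons]\label{T1}
\

\noindent{\rm(1)} If $(\mu,a,C)$ is admissible, then for all $(x,t)\in\R^2$ the equation
\begin{equation}
a(s)\,\mathrm e^{2sx-8s^3t}\,Y(s)+CY(s)=1 \label{eq}
\end{equation}
has a unique solution $Y\in L^2(\mu)$, and
\begin{equation}
q(x,t)=2\partial_x\int Y(s;x,t)\dd\mu(s) \label{q}
\end{equation}
is a bounded KdV solution with $q(\cdot,t)\in\mathcal R_h$.

\noindent{\rm(2)} Every potential in $\mathcal R_h$ is the initial profile of such a solution, with the following data. Regard its $\rho$ and $\sigma_\pm$ on $\lambda<0$ as measures in $\kappa=\sqrt{-\lambda}$, and put
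\begin{equation}
\gamma(z)=\exp\Big(-\frac1\pi\int_0^h\frac{\arg G(-\kappa^2+\mathrm i0)}{z+\kappa}\dd\kappa\Big). \label{gamma}
\end{equation}
Then, for $\kappa>0$,
\begin{equation}
\begin{aligned}
\mathrm d\mu(\kappa)&=\frac{\mathrm d\rho}{\gamma(\kappa)^2}, & a(\kappa)&=1,\\
\mathrm d\mu(-\kappa)&=\frac{\gamma(\kappa)^2}{4\kappa^2}\dd\sigma_+,\qquad & a(-\kappa)&=-\frac{\mathrm d\sigma_-}{\mathrm d(\sigma_++\sigma_-)},
\end{aligned}\label{data}
\end{equation}
and $C$ is the unique Cauchy operator with $C(\gamma\chi_+)=1$ on $s<0$.
\end{theorem}

Now let $q_0$ be any regular solution with $L_{q_0}\ge E$. For $\lambda<E$ let $\psi_\pm(x,t,\lambda)$ be its Weyl solutions of \eqref{Lax}, normalized by $\psi_\pm(0,0,\lambda)=1$. Introduce the kernels
\begin{align*}
K_\pm(x,t;\lambda,\zeta)&=\pm\int_x^{\pm\infty}\psi_\pm(\tau,t,\lambda)\psi_\pm(\tau,t,\zeta)\dd\tau,\\
\mathcal W(x,t;\lambda,\zeta)&=W\{\psi_-(\cdot,t,\zeta),\psi_+(\cdot,t,\lambda)\}(x).
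\end{align*}

\begin{definition}[Dressing data]\label{defdata}
\emph{Dressing data below $E$} consist of
\begin{enumerate}
\item finite measures $\mu_\pm$ on bounded subsets of $(-\infty,E)$, such that the integral operators $K_\pm(0,0)$ are bounded on $L^2(\mu_\pm)$;
\item weights $0\le n_\pm\in L^\infty(\mu_\pm)$;
\item a bounded operator $B:L^2(\mu_-)\to L^2(\mu_+)$ such that $\lambda B-B\zeta$ has kernel $\mathcal W(0,0;\lambda,\zeta)$.
\end{enumerate}
Let $B(x,t)-B$ be the operator with kernel $[\mathcal W(x,t)-\mathcal W(0,0)]/(\lambda-\zeta)$, and put
\begin{equation}
D(x,t)=\begin{pmatrix}n_++K_+(x,t)&B(x,t)\\ B(x,t)^*&-n_--K_-(x,t)\end{pmatrix},\qquad b=\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}. \label{D}
\end{equation}
The data are \emph{admissible} if $D(0,0)$ is invertible, and \emph{finite} if $n_\pm=1$.
\end{definition}

Finite data are always admissible, because for them $\ip{Df}{Jf}\ge\|f\|^2$.

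\begin{theorem}[Two-sided continuous Darboux transformation]\label{T2}
For admissible data, $D(x,t)$ is bounded and invertible for all $(x,t)$. With $y=D^{-1}b$, the \emph{dressing}
\begin{equation}
q=q_0+2\partial_x\ip by=q_0-2\partial_x^2\log\det\big[D(0,0)^{-1}D(x,t)\big] \label{dress}
\end{equation}
is a regular KdV solution. On $(E,\infty)$ the operators $L_q$ and $L_{q_0}$ are unitarily equivalent and have the same $|R|$. On $(-\infty,E)$, $L_q$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(n_+\mu_+)\oplus L^2(n_-\mu_-)$. More precisely, for every polynomial $p$ the operator $p(L_q)\Pi$ has the kernel
\begin{equation}
\sum_\pm\int p(\lambda)\,y_\pm(x,t,\lambda)\,y_\pm(\tau,t,\lambda)\,n_\pm(\lambda)\dd\mu_\pm(\lambda). \label{expansion}
\end{equation}
\end{theorem}

\begin{theorem}[Completeness]\label{T3}
Let $q$ be any bounded KdV solution. For almost every $E\in\R$, $q$ is the dressing of a regular solution $q_0$ with $L_{q_0}\ge E$ by admissible data below $E$. This holds at every $E$ where the measures $\rho,\sigma_\pm$ of $q(\cdot,0)$ have finite derivatives.
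\end{theorem}

\begin{theorem}[Finite norming measures]\label{T4}
Let $q$ be a bounded KdV solution, $E\in\R$, and $L=L_{q(\cdot,0)}$. The following are equivalent.
\begin{enumerate}
\item $q$ is the dressing of a regular solution $q_0$ with $L_{q_0}\ge E$ by finite data.
\item $\Ran\Pi$ is an orthogonal sum of closed $L$-invariant subspaces $\MM_\pm$ such that, for some $c<1$,
\begin{equation}
\|\chi_\pm f\|\le c\|f\|,\qquad f\in\MM_\pm. \label{angle}
\end{equation}
\end{enumerate}
\end{theorem}

A few comments are in order.

1. Bounded KdV solutions are determined by their initial data \cite{CKV}. So Theorem \ref{T1} is an inverse scattering transform for all of $\mathcal R_h$. The direct step is \eqref{data}, time enters only through the exponential in \eqref{eq}, and the inverse step is linear and always solvable.

2. For $\mu_-=0$ and $n_+=1$, \eqref{dress} is the formula of \cite{Ryb23} for adding spectrum. The primitive potentials of \cite{DZZ} are the case of \eqref{eq} where $a=\sgn s$, $\mu$ has H\"older densities on two intervals $\pm[k_1,k_2]$, and $C$ is the principal value integral.

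3. The norming measures are $\mu_\pm/n_\pm$. Where $n_\pm=0$ they are infinite. By \eqref{expansion} such points add no spectrum, but they do affect the solution. Proposition \ref{counter} shows that finite data are not enough.

4. By \eqref{clark}, equation \eqref{eq} is of the same type as Marchenko's, but its data are different. We do not assert that his original equation is always solvable.

5. As in \cite{DZZ}, different data may give the same solution. The background $q_0$ in Theorems \ref{T3} and \ref{T4} is regular, but we do not claim that it is bounded.

\section{An abstract Darboux transformation}\label{algebra}

This section is in substance contained in \cite{Mar88,Sak}. We include proofs because we need the precise form of the statements.

Let $q$ solve \eqref{KdV}, and let $A$ be a bounded self-adjoint operator on $\HH$. A \emph{vector solution} is a function $b:\R\times I\to\HH$ solving \eqref{Lax} with $A$ in place of $\lambda$. It is obtained from its Cauchy data $b,b'$ at any one point by applying entire functions of $A$. Hence the closed span of $\{A^jb,A^jb':j\ge0\}$ does not depend on the point. We call $b$ \emph{minimal} if this span is $\HH$. Applying $-\partial_x^2+q$ repeatedly, we see that for minimal $b$
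\begin{equation}
\ip{b(x,t)}{f}=0\ \text{ for all $x$ in an interval}\quad\Longrightarrow\quad f=0. \label{UC}
\end{equation}
Put
\[
V=b'b^*-bb'^*,\qquad T=4b'b'^*+4(Ab)b^*+4b(Ab)^*-2qbb^*.
\]
Direct differentiation gives
\begin{equation}
\partial_t(bb^*)=T',\qquad V'=-[A,bb^*],\qquad \partial_tV=-[A,T]. \label{closed}
\end{equation}
A \emph{node over $q$} is a triple $(A,b,D)$ with $D(x,t)$ bounded, self-adjoint, and
\begin{equation}
D'=-bb^*,\qquad \partial_tD=-T,\qquad [A,D]=V. \label{node}
\end{equation}
By \eqref{closed}, any bounded self-adjoint $D(0,0)$ satisfying the last identity extends uniquely to a node. Moreover, $D(x,t)-D(0,0)$ is trace class.

\begin{lemma}\label{alg}
Let $(A,b,D)$ be a minimal node with $D$ invertible everywhere. Put $y=D^{-1}b$, $w=\ip by$, and $\widetilde q=q+2w'$.

{\rm(a)} $\widetilde q$ solves KdV, and $(A,y,-D^{-1})$ is a minimal node over $\widetilde q$. This \emph{inverse node} transforms $\widetilde q$ back into $q$.

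{\rm(b)} For $\lambda\notin\Spec A$ and a solution $\psi$ of \eqref{Lax}, put
\[
\Omega[\psi]=(A-\lambda)^{-1}(b'\psi-b\psi'),\qquad\widetilde\psi=\psi-\ip{y}{\Omega[\psi]}.
\]
Then $\Omega'=-b\psi$, and $\widetilde\psi$ solves \eqref{Lax} for $\widetilde q$. The map $\psi\mapsto\widetilde\psi$ preserves Wronskians and is inverted by the inverse node. Also,
\begin{equation}
\Omega[\psi]=D(A-\lambda)^{-1}(y'\widetilde\psi-y\widetilde\psi'). \label{Om}
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\alpha=\ip{b'}{y}$. From $Dy=b$ and \eqref{node},
\[
Dy'=b'+wb,\qquad DAy=Ab-wb'+\alpha b,\qquad \ip{b}{y'}=\alpha+w^2,\qquad w'=2\alpha+w^2.
\]
Differentiating the first relation and adding the second gives $D(y''+Ay)=\widetilde qb$. Thus $-y''+\widetilde qy=Ay$, and consequently
\[
w''=(q+\widetilde q)w-2\ip{Ab}{y}+2\ip{b'}{y'}.
\]
Next,
\begin{align*}
D\partial_ty&=4Ab'+4wAb+(2q+4\alpha)b'+(4\ip{Ab}{y}-2qw-q')b,\\
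D[(2\widetilde q+4A)y'-\widetilde q'y]&=4Ab'+4wAb+(2\widetilde q-4\ip{b}{y'})b'+(2\widetilde qw+4\ip{b'}{y'}-\widetilde q')b.
\end{align*}
The right sides agree by the formulas for $w'$ and $w''$. So $y$ is a vector solution for $\widetilde q$. Up to here the argument is local and does not use minimality.

The relations $D^{-1}b'=y'-wy$ and $D^{-1}Ab=Ay+wy'-(\alpha+w^2)y$ show that $D^{-1}VD^{-1}$ and $D^{-1}TD^{-1}$ are the expressions $V$ and $T$ built from $y$ and $\widetilde q$. This gives \eqref{node} for $-D^{-1}$. For the inverse node $w$ changes sign, so it returns $q$.

If $\ip{y}{f}=0$ for all $x$, then $g=D^{-1}f$ is independent of $x$ and $\ip{b}{g}=0$. By \eqref{UC}, $f=0$. So $y$ is minimal. Cross-differentiation in \eqref{Lax} gives $(\partial_t\widetilde q-6\widetilde q\widetilde q'+\widetilde q''')y=0$. Unless $\HH=0$, $y$ vanishes on no open set, so $\widetilde q$ solves KdV.

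(b) The identity $\Omega'=-b\psi$ is immediate. For real $\lambda$ and $\psi$, consider the node on $\HH\oplus\R$ with operator $A\oplus\lambda$, vector solution $(b,\varepsilon\psi)$, and
\[
\widehat D=\begin{pmatrix}D&\varepsilon\Omega\\ \varepsilon\Omega^*&1+\varepsilon^2d\end{pmatrix},
\]
where $d$ is determined by \eqref{node} and $d(0,0)=0$. On a compact set, $\widehat D$ is invertible for small $\varepsilon$. The transformed potential is $\widetilde q+O(\varepsilon^2)$, and the last component of the transformed vector solution is $\varepsilon\widetilde\psi+O(\varepsilon^3)$. Both expansions can be differentiated. Letting $\varepsilon\to0$ shows that $\widetilde\psi$ solves \eqref{Lax} for $\widetilde q$. Linearity and analytic continuation in $\lambda$ give the general case.

With $\omega=D^{-1}\Omega$ we have
\[
\widetilde\psi=\psi-\ip b\omega,\qquad \widetilde\psi'=\psi'-\ip{b'}\omega+w\widetilde\psi.
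\]
Hence $D(y'\widetilde\psi-y\widetilde\psi')=(A-\lambda)D\omega-V\omega=D(A-\lambda)\omega$, which is \eqref{Om}. So the inverse node sends $\widetilde\psi$ to $\widetilde\psi+\ip b\omega=\psi$. Finally, for two solutions the Wronskian changes by
\[
\ip{(A-\lambda)D\omega_2}{\omega_1}-\ip{(A-\lambda)D\omega_1}{\omega_2}+\ip{V\omega_1}{\omega_2}=0.\qedhere
\]
\end{proof}

\section{Two-sided nodes and the Green's function}\label{twosided}

A node is \emph{two-sided} if $\HH=\HH_+\oplus\HH_-$, where the $\HH_\pm$ reduce $A$ and $D_{++}\ge0\ge D_{--}$ for all $(x,t)$. The sign condition is equivalent to $\ip{Df}{Jf}\ge0$ for all $f$.

\begin{lemma}[Solvability]\label{solv}
If a minimal two-sided node is invertible at one point, it is invertible everywhere. The inverse node is two-sided with $\HH_\pm$ interchanged.
\end{lemma}

\begin{proof}
Each $D(x_0,t_0)$ is a compact perturbation of an invertible operator, so it suffices to prove injectivity. If $Df=0$, then $\ip{Df}{Jf}=0$, so both $\ip{D_{\pm\pm}f_\pm}{f_\pm}$ vanish. For $x>x_0$,
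\[
0\le\ip{D_{++}(x,t_0)f_+}{f_+}=-\int_{x_0}^x\ip{b_+}{f_+}^2\dd\tau.
\]
By \eqref{UC}, $f_+=0$. Taking $x<x_0$ gives $f_-=0$. For the last claim, note that $\ip{-D^{-1}g}{-Jg}=\ip{Df}{Jf}$ when $g=Df$.
\end{proof}

Fix $t$, and consider a two-sided node over a semibounded $q$. The sign condition shows that
\[
K_+(x)=\int_x^\infty b_+b_+^*\dd\tau,\qquad K_-(x)=\int_{-\infty}^xb_-b_-^*\dd\tau
\]
are bounded and that
\begin{equation}
D_{\pm\pm}=\pm(N_\pm+K_\pm),\qquad N_\pm\ge0\text{ independent of }x. \label{N}
\end{equation}
The functions $\ip{b_\pm}{f}$ and $L\ip{b_\pm}{f}=\ip{b_\pm}{Af}$ are square integrable at $\pm\infty$. So Green's formula has no boundary term there. It gives $\pm[A,K_\pm]=V_{\pm\pm}$, whence $N=N_+\oplus N_-$ commutes with $A$. It also gives
\begin{equation}
\Omega[\psi_+]_+=\int_x^\infty b_+\psi_+\dd\tau,\qquad \Omega[\psi_-]_-=-\int_{-\infty}^xb_-\psi_-\dd\tau. \label{Omint}
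\end{equation}

\begin{proposition}[Transformation of the Green's function]\label{green}
Let $(A,b,D)$ be a minimal, invertible, two-sided node over a semibounded $q$. Then $\widetilde q$ is semibounded. For $\lambda\notin\Spec A\cup\Spec L_q$ the $\widetilde\psi_\pm$ are its Weyl solutions, and
\begin{equation}
\widetilde G(x,x;\lambda)=\ip{(L_q-\lambda)^{-1}(\delta_x-u_x)}{\delta_x-u_x}+\ip{N(A-\lambda)^{-1}y(x)}{y(x)}. \label{G}
\end{equation}
Here $u_x\in L^2(\R)$ is given by $u_x(\tau)=\pm\ip{y_\pm(x)}{b_\pm(\tau)}$ for $\pm(\tau-x)>0$. If $q$ is regular, so is $\widetilde q$.
\end{proposition}

\begin{proof}
\emph{Step 1: square integrability.} Let $\Omega=\Omega[\psi_+]$, $\omega=D^{-1}\Omega$, and
\[
S(x)=\int_x^\infty|\psi_+|^2\dd\tau-\ip{\overline\Omega}{D^{-1}\Omega}.
\]
Since $\Omega'=-b\psi_+$ and $(D^{-1})'=yy^*$, we have $S'=-|\widetilde\psi_+|^2$. By \eqref{N},
\[
\ip{\overline\omega}{\Omega}=2\operatorname{Re}\ip{\overline{\omega_+}}{\Omega_+}-\operatorname{Re}\ip{J\overline\omega}{D\omega}\le2\operatorname{Re}\ip{\overline{\omega_+}}{\Omega_+}-\ip{\overline{\omega_+}}{K_+\omega_+}.
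\]
With \eqref{Omint} this yields
\[
S(x)\ge\int_x^\infty|\psi_+(\tau)-\ip{b_+(\tau)}{\omega_+(x)}|^2\dd\tau\ge0.
\]
So $\widetilde\psi_+$ is square integrable at $+\infty$. The argument for $\widetilde\psi_-$ at $-\infty$ is symmetric.

\emph{Step 2: the identity.} Normalize $W\{\psi_+,\psi_-\}=1$, fix $x$, and put $r=(A-\lambda)^{-1}y(x)$. At the point $x$,
\[
\widetilde\psi_\pm=(1-\ip r{b'})\psi_\pm+\ip rb\psi_\pm'.
\]
Define
\[
g(\tau)=\widetilde\psi_\mp(x)\psi_\pm(\tau)\mp\ip{r_\pm}{b_\pm(\tau)},\qquad\pm(\tau-x)>0.
\]
By the preceding formula, $g$ is continuous at $x$ and $g'$ jumps there by $-1$. Elsewhere $(L_q-\lambda)g=-u_x$. Since $g\in L^2$, it equals $(L_q-\lambda)^{-1}(\delta_x-u_x)$. So the first term on the right of \eqref{G} is $g(x)-\int gu_x$. With $K=K_+\oplus K_-$, \eqref{Omint} gives
\begin{align*}
g(x)&=\widetilde\psi_-\psi_+-\ip{r_+}{b_+},\\
\textstyle\int gu_x&=\widetilde\psi_-\ip{y_+}{\Omega[\psi_+]}+\widetilde\psi_+\ip{y_-}{\Omega[\psi_-]}-\ip r{Ky}.
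\end{align*}
Substituting $\psi_+=\widetilde\psi_++\ip{y}{\Omega[\psi_+]}$, we get
\[
g(x)-\textstyle\int gu_x=\widetilde\psi_+\widetilde\psi_-+\ip{y_-}{\widetilde\psi_-\Omega[\psi_+]-\widetilde\psi_+\Omega[\psi_-]}-\ip{r_+}{Dy}+\ip r{Ky}.
\]
By \eqref{Om} and $W\{\widetilde\psi_+,\widetilde\psi_-\}=1$, the vector paired with $y_-$ is $Dr$. The off-diagonal blocks cancel in
\[
\ip{y_-}{Dr}-\ip{r_+}{Dy}=-\ip{r}{(N+K)y}.
\]
Thus the right side of \eqref{G} equals $\widetilde\psi_+(x)\widetilde\psi_-(x)$.

\emph{Step 3.} For real $\lambda$ below both spectra, the right side of \eqref{G} is strictly positive, because $\delta_x\notin L^2$. So $\widetilde\psi_+$ has no zeros, and $\widetilde q$ is semibounded by (W2). By Step 1 the $\widetilde\psi_\pm$ are its Weyl solutions, which proves \eqref{G}. This holds for each $t$, so Lemma \ref{alg}(b) shows that regularity is preserved.
\end{proof}

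\section{Adding spectrum}\label{adding}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $A$ be multiplication by $\lambda$ on $\HH=L^2(\mu_+)\oplus L^2(\mu_-)$. At the origin $b=(1,1)$ and $b'=(m_+,-m_-)$. By (W2), $b$ is a vector solution. It is minimal, because $b'+m_-(A)b=(m_++m_-,0)$ and $m_++m_-\neq0$.

By Green's formula and Definition \ref{defdata}(3), $[A,D(0,0)]=V$. Extend $D(0,0)$ to a node. Each block of its increment has a bounded continuous kernel, obtained by integrating \eqref{node}. By \eqref{closed}, this kernel times $\lambda-\zeta$ is the increment of the corresponding Wronskian. Since $q_0$ is regular, Green's formula shows that the increments of the continuous kernels $\pm K_\pm$ satisfy the same relation. Hence the node is \eqref{D}. In particular, $D$ is bounded, and the node is two-sided with $N_\pm=n_\pm$.

Lemma \ref{solv} now gives invertibility. Lemma \ref{alg} and Proposition \ref{green} show that $q$ is a regular solution. The determinant formula follows from $\operatorname{tr}D^{-1}D'=-\ip by$. The map $\psi\mapsto\widetilde\psi$ acts on Cauchy data by a real matrix of determinant one, analytic off $\Spec A$. So (W3) gives the claim about $(E,\infty)$.

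The first term in \eqref{G} is analytic off $[E,\infty)$. Stieltjes inversion therefore gives
\begin{equation}
\ip{p(L_q)k(x)}{k(\tau)}=\ip{p(A)N^{1/2}y(x)}{N^{1/2}y(\tau)} \label{gram}
\end{equation}
for $\tau=x$ and all polynomials $p$. Both $k$ and $N^{1/2}y$ solve the vector Schr\"odinger equation with potential $q$. Differentiating the diagonal identity once and twice at $x=0$, we find that the $p$-weighted Gram matrices of their Cauchy data agree. Hence \eqref{gram} holds for all $x$ and $\tau$. This is \eqref{expansion}.

The vectors $k(x)$ span $\Ran\Pi$, and $y$ is minimal. So $k(x)\mapsto N^{1/2}y(x)$ extends to a unitary map of $\Ran\Pi$ onto the closure of $\Ran N$, and it intertwines $L_q$ with $A$.
\end{proof}

The next lemma allows us to recognize dressings.

\begin{lemma}\label{recog}
Let $(A,b,D)$ be a minimal, invertible, two-sided node over a regular $q_0$ with $L_{q_0}\ge E$. Suppose $\chi_{(-\infty,E)}(A)=1$. Then $\beta_\pm=b_\pm(0,0)$ is cyclic for $A$ in $\HH_\pm$. In the spectral representation $\HH_\pm=L^2(\mu_\pm)$ with $\beta_\pm=1$, the node is \eqref{D} for some admissible data.
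\end{lemma}

\begin{proof}
Work at the origin. By \eqref{Omint}, $(A-\lambda)^{-1}(b_+'-m_+(\lambda)b_+)$ continues analytically off $[E,\infty)$. Let $Q=\chi_{(-\infty,E-\varepsilon]}(A)$ and $f=Q(b_+'-m_+(A)b_+)$. The vector $(A-\lambda)^{-1}(m_+(A)-m_+(\lambda))Qb_+$ is also analytic off $[E,\infty)$. Hence so is $(A-\lambda)^{-1}f$. But the latter is analytic off $(-\infty,E-\varepsilon]$ too, and it vanishes at infinity. So $f=0$.

Thus $b_+'=m_+(A)b_+$, and likewise $b_-'=-m_-(A)b_-$. It follows that $b_\pm=\psi_\pm(x,t,A)\beta_\pm$, and minimality makes $\beta_\pm$ cyclic. The operators $N_\pm$ in \eqref{N} commute with $A$, so they are multiplications by weights $n_\pm$. The block $B=D_{+-}(0,0)$ satisfies Definition \ref{defdata}(3) by \eqref{node}. Finally, a node is determined by its value at the origin.
\end{proof}

\section{Removing spectrum}\label{removing}

In this section $q$ is a bounded solution, and $L,\Pi,k,\rho,\sigma_\pm$ refer to $t=0$.

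\begin{proposition}\label{undress}
Let $A=A_1\oplus A_2$ act on $\HH_1\oplus\HH_2$, with $\chi_{(-\infty,E)}(A)=1$. Let $\phi$ be a minimal vector solution such that, at $t=0$, $\int_\R\phi_1\phi_1^*=1$ and $\int_0^\infty\phi_2\phi_2^*$ is bounded. Put
\[
\Delta(x,t)=\int_x^\infty\phi\phi^*\dd\tau-P_1,
\]
where $P_1$ projects onto $\HH_1$. Assume that
\begin{enumerate}
\item $\Delta(0,0)$ is invertible;
\item $\Pi u=k(0)$, where, at $t=0$,
\[
\eta=\Delta(0,0)^{-1}\phi(0,0),\qquad v=\chi_+\ip\eta\phi,\qquad u=v-\ip{\eta_1}{\phi_1}.
\]
\end{enumerate}
Then $q$ is the dressing of a regular $q_0$ with $L_{q_0}\ge E$ by admissible data. For this dressing $\HH_+=\HH_1$, $\HH_-=\HH_2$ and $y=\phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{time}, $(A,\phi,\Delta)$ is a node over $q$, and for all $t$
\[
\Delta_{11}=-\int_{-\infty}^x\phi_1\phi_1^*\dd\tau,\qquad\Delta_{22}=\int_x^\infty\phi_2\phi_2^*\dd\tau.
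\]
So it is two-sided, with $\HH_2$ as the plus space and $N=0$. By (1) and Lemma \ref{solv} it is invertible everywhere. Let $q_0$ be its transform, which is regular by Proposition \ref{green}.

At the origin, the function $u_x$ in \eqref{G} is $u$. By (2), $\Pi(\delta_0-u)=0$. So the measure of the Green's function of $q_0$ at the origin vanishes on $(-\infty,E)$. By (W2), $L_{q_0}\ge E$.

Changing the sign of the vector solution does not affect \eqref{node}. So $(A,-\Delta^{-1}\phi,-\Delta^{-1})$ is a node over $q_0$ whose transform is $q$, and for which $y=\phi$. Lemma \ref{recog} applies to it.
\end{proof}

We now make the choice on which completeness rests. The space $\Pi\ZZ$ is the cyclic subspace of $k(0)$. Identify it with $L^2(\rho|_{(-\infty,E)})$ so that $k(0)=1$, and take
\begin{equation}
\begin{aligned}
\HH_1&=\Pi\ZZ, & \phi_1(x,0)&=\text{the projection of $k(x)$ onto }\HH_1,\\
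\HH_2&=L^2(\sigma_+|_{(-\infty,E)}),\quad & \phi_2(x,0)&=\theta(x,\cdot),
\end{aligned}\label{choice}
\end{equation}
with $A=\lambda$. Define the contraction
\[
X:\HH_1\to L^2(\sigma_+|_{[E,\infty)}),\qquad Xf=(U_+f)|_{[E,\infty)}.
\]

\begin{proposition}\label{key}
If $\|X\|<1$, then Proposition \ref{undress} applies to \eqref{choice}. The resulting data have $n_+=1$ and $n_-=\mathrm d\sigma_-/\mathrm d(\sigma_++\sigma_-)$. Moreover,
\begin{equation}
U_+v=0\quad\text{on }(-\infty,E). \label{v}
\end{equation}
\end{proposition}

\begin{proof}
At the origin $\phi=(1,0)$ and $\phi_2'=1$, so $\phi$ is minimal. By (W4), $\int_\R\phi_1\phi_1^*=1$. By (W1), at the origin,
\[
\Delta_{22}=1,\qquad\Delta_{21}f=(U_+f)|_{(-\infty,E)},\qquad\ip{\Delta_{11}f}f=\|U_+f\|^2-\|f\|^2.
\]
The Schur complement $\Delta_{11}-\Delta_{12}\Delta_{21}$ equals $X^*X-1$, which is invertible. This proves (1).

The second component of $\Delta\eta=\phi(0,0)$ is \eqref{v}. The first component says that the projection of $u$ onto $\Pi\ZZ$ is $k(0)$. For (2) it remains to check that $u\perp f$ when $f\in\Pi\ZZ^\perp$. Such an $f$ is orthogonal to $\ip{\eta_1}{\phi_1}\in\ZZ$. Since $L=L^-\oplus L^+$ on $\ZZ^\perp$, the function $U_+f$ is carried by $(-\infty,E)$. So $f\perp v$ by \eqref{v}.

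Now use \eqref{gram} with $y=\phi$. At $x=\tau=0$ it gives $n_+=1$. Subtracting the contribution of $\HH_1$, we see that the projection onto $\Pi\ZZ^\perp$ has the kernel
\[
\int_{\lambda<E}\theta(x,\lambda)\theta(\tau,\lambda)n_-(\lambda)\dd\sigma_+(\lambda).
\]
So $U_+$ turns its compression to $L^2(\R_+)$ into multiplication by $n_-\chi_{(-\infty,E)}$. By the description of $\ZZ$ in (W1), the same compression is multiplication by $[1-\mathrm d\sigma_+/\mathrm d(\sigma_++\sigma_-)]\chi_{(-\infty,E)}$. This gives $n_-$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $d_0,d_\pm$ be the derivatives of $\rho,\sigma_\pm$ at $E$. They exist and are finite for a.e.\ $E$. In the upper half-plane, $\operatorname{Im}G\cdot\operatorname{Im}(-1/G)\le1$. By Fatou's theorem,
\[
\pi^2d_0(d_++d_-)\le1.
\]
The substitution $(x,t)\mapsto(-x,-t)$, together with $D\mapsto-D$, preserves KdV solutions and dressings and interchanges $+$ and $-$. So we may assume $d_+\le d_-$. Lemma \ref{ess} then shows that the essential norm of $X$ is at most $1/\sqrt2$.

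If $\|X\|=1$, the norm would thus be attained at some $f\ne0$. Then $f$ would vanish on $\R_-$, contradicting \eqref{UC} for $k$. So $\|X\|<1$, and Proposition \ref{key} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Let $A=-s^2$ and $b=\mathrm e^{-sx+4s^3t}$. By \eqref{cauchy}, $D=a+bCb$ satisfies \eqref{node} with $q=0$. Split $L^2(\mu)$ according to the sign of $s$. Multiplication by $b_\pm$ tends strongly to $0$ as $x\to\pm\infty$. Therefore
\[
C_{++}=\int_0^\infty b_+b_+^*\dd x,\qquad C_{--}=-\int_{-\infty}^0b_-b_-^*\dd x\qquad(t=0).
\]
So $D$ is \eqref{D} with $q_0=0$, $E=0$ and $n_\pm=|a|$. The equation $Dy=b$ is \eqref{eq} for $Y=by$, and \eqref{dress} is \eqref{q}. Theorem \ref{T2} gives $q(\cdot,t)\in\mathcal R_h$, and Proposition \ref{ML} gives boundedness.

(2) Take $q\in\mathcal R_h$, $I=\{0\}$ and $E=0$. By \eqref{nu}, $\sigma_+=\sigma_-$ on $[0,\infty)$. So (W1) gives $\|X\|\le1/\sqrt2$, and Proposition \ref{key} applies. By Theorem \ref{T2} the background has $R=0$ on $(0,\infty)$. As $L_{q_0}\ge0$, it is zero.

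Place $\mu_\pm$ on $s=\pm\kappa$, set $a=\pm n_\pm$, and define $C=D(0,0)-a$. The identity $[A,D]=V$ says that $sC+Cs-11^*$ commutes with $s$. Hence this operator is block diagonal. Its diagonal blocks vanish, since $\pm K_\pm(0,0)$ has the kernel $1/(s+r)$. So $C$ is a Cauchy operator, and $(\mu,a,C)$ is admissible. The formula for $a$ comes from Proposition \ref{key}.

It remains to compute $\mu$ and $C$. Regard $\beta_+$ and $\beta_-$ of Lemma \ref{recog} as functions in $L^2(\rho)$ and $L^2(\sigma_+)$. Then $\mu_+=\beta_+^2\rho$ and $\mu_-=\beta_-^2\sigma_+$. The dressing sends $\mathrm e^{-zx}$ to
\[
\Psi(x,z)=\mathrm e^{-zx}\Big[1-\int\frac{\beta_+\mathrm e^{-\kappa x}\phi_1(x)}{z+\kappa}\dd\rho-\int\frac{\beta_-\mathrm e^{\kappa x}\theta(x)}{z-\kappa}\dd\sigma_+\Big].
\]
For nonreal $z$ with $\operatorname{Re}z>0$, the $\Psi(x,\pm z)$ are the Weyl solutions of $q$, with Wronskian $2z$. Define for the moment
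\[
\gamma(z)=\Psi(0,z)=1-\int\frac{\beta_+\dd\rho}{z+\kappa},\qquad\text{so that}\qquad G(-z^2)=\frac{\gamma(z)\gamma(-z)}{2z}.
\]

The node $(A,\phi,\Delta)$ sends $\psi_+=\Psi/\gamma$ back to $\mathrm e^{-zx}/\gamma$. Both components of $\phi$ are weakly square integrable at $+\infty$, so for this node $\Omega[\psi_+]=\int_x^\infty\phi\psi_+$. At $x=0$ we obtain
\[
\frac1{\gamma(z)}=1-\int_0^\infty v\psi_+\dd x=1-\int\frac{U_+v(\lambda)}{\lambda+z^2}\dd\sigma_+(\lambda).
\]
By \eqref{v} the right side is analytic for $\operatorname{Re}z>0$. So $\gamma$ has no zeros there, and $\gamma>0$ on $(0,\infty)$.

At the origin $y=\phi=(1,0)$. The first component of $Dy=b$ reads
\[
1+\beta_+(\kappa)\,(1-\gamma(\kappa))=\beta_+(\kappa),\qquad\text{that is,}\qquad\beta_+=1/\gamma>0.
\]
Thus $\gamma$ is a Herglotz function, positive on $\R\setminus[-h,0]$, with $\gamma(\infty)=1$. The formula for $G$ shows that $\arg\gamma(-\kappa+\mathrm i0)=\arg G(-\kappa^2+\mathrm i0)$. So the exponential Herglotz representation of $\gamma$ is \eqref{gamma}.

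Next, $\gamma(z)m_+(-z^2)=\Psi'(0,z)$ differs from $-\int\beta_-(z-\kappa)^{-1}\dd\sigma_+$ by a function analytic for $\operatorname{Re}z>0$. Stieltjes inversion gives $\beta_-=-\gamma/(2\kappa)$. This proves \eqref{data}.

Finally, in $L^2(\mu)$ the solution at the origin is $Y=\chi_+/\beta_+=\gamma\chi_+$. So \eqref{eq} gives $C(\gamma\chi_+)=1$ on $s<0$. By \eqref{clark} this determines the block $C_{-+}$ on a dense set. The diagonal blocks were found in part (1), so $C$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(2)$\Rightarrow$(1). Apply Proposition \ref{undress} with $\HH_1=\MM_+$, $\HH_2=\MM_-$, $A=L|_{\Ran\Pi}$ and $\phi(x,0)=k(x)$. By \eqref{angle}, at the origin $\Delta_{11}\le-(1-c^2)$ and $\Delta_{22}\ge1-c^2$. Pairing $\Delta f$ with $(-f_1,f_2)$ shows that $\Delta$ is invertible. Also
\[
\Pi u=\int uk\dd x=\Delta\eta=k(0).
\]
So $q$ is a dressing with $y=k$ at $t=0$. Then \eqref{gram} forces $N=1$.

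(1)$\Rightarrow$(2). Take $t=0$. By Theorem \ref{T2}, $\Phi f=\ip{y(\cdot)}{f}$ is unitary from $\HH$ onto $\Ran\Pi$ and intertwines $A$ with $L$. Put $\MM_\pm=\Phi\HH_\pm$. The inequality $\ip{Dg}{Jg}\ge\|g\|^2$ gives
\[
\|D(x)^{-1}\|\le1,\qquad\ip{D(0)^{-1}f}{Jf}\ge\|D(0)\|^{-2}\|f\|^2.
\]
Since $(D^{-1})'=yy^*$, for $f\in\HH_\pm$ we get
\[
\|\chi_\pm\Phi f\|^2=\lim_{x\to\pm\infty}\ip{D(x)^{-1}f}{Jf}-\ip{D(0)^{-1}f}{Jf}\le(1-\|D(0)\|^{-2})\|f\|^2.\qedhere
\]
\end{proof}

\section{Examples}\label{examples}

\subsection{One soliton and a constant}
For $q=-2\kappa^2\operatorname{sech}^2\kappa(x-x_0)$ with $x_0>0$, put $\ell=\kappa\tanh\kappa x_0$. Then $\gamma(z)=(z+\ell)/(z+\kappa)$, and \eqref{data} gives
\[
\mu=\frac{\kappa-\ell}{\kappa+\ell}\,(2\kappa\delta_\kappa+2\ell\delta_{-\ell}),\qquad a(\kappa)=1,\qquad a(-\ell)=0.
\]
The determinant of \eqref{eq} is proportional to $\mathrm e^{2\kappa x-8\kappa^3t}+\mathrm e^{2\kappa x_0}$, as it should be. The atom at $-\ell$ has an infinite norming constant and only shifts the soliton.

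For $q=-1$ we get $\gamma(z)=\sqrt{z/(z+1)}$ and $a=-1/2$ on $s<0$. The norming measure $\mu/|a|$ has density $\pi^{-1}\sqrt{(1+s)/(1-s)}$ on $(-1,1)$.

\subsection{Even potentials}
Suppose $\sigma_+\le M\sigma_-$ for some constant $M$. By (W1), $\|\chi_+f\|^2\le M\|\chi_-f\|^2$ on $\ZZ$, and $\|\chi_-f\|^2\le M\|\chi_+f\|^2$ on $\ZZ^\perp$. So \eqref{angle} holds with $\MM_+=\Pi\ZZ$ and $\MM_-=\Pi\ZZ^\perp$. In particular, a bounded solution with an even initial profile has finite data below every $E$, whatever its spectral type.

\subsection{Anderson localization}

\begin{proposition}\label{loc}
Let $q$ be a bounded solution. Suppose $\Ran\Pi$ has an orthonormal basis of eigenfunctions $e_j$ with
\begin{equation}
\sum_j\|\chi_+e_j\|^2\|\chi_-e_j\|^2<\infty. \label{sum}
\end{equation}
Then $q$ is a dressing by finite data below $E$, with pure point measures $\mu_\pm$ having no common atom.
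\end{proposition}

\begin{proof}
Put $e_j$ in $\MM_+$ if $\|\chi_+e_j\|^2\le1/2$, and in $\MM_-$ otherwise. By \eqref{sum}, $\chi_\pm|_{\MM_\pm}$ is Hilbert--Schmidt, so it attains its norm. By \eqref{UC} this norm is less than $1$. Apply Theorem \ref{T4}, recalling that the eigenvalues are simple.
\end{proof}

Here the measures determine $B$. So the solution is described by its background and by one sign and one norming constant for each eigenvalue, even when the eigenvalues are dense.

As an example, let $q(x,0)=\sum_n\omega_nf(x-n)$. Here $0\le f\in C_c^\infty(0,1)$ is nonzero, and the $\omega_n$ are i.i.d.\ with a bounded, compactly supported density. A global bounded solution exists by \cite{Wang}. By \cite[Theorem 1.2]{HSS}, the spectrum is almost surely pure point, and for each $E$ there are $M,c>0$ with
\[
\mathbf E\sup_{|g|\le1}\|\chi_{[m,m+1]}\,g(L)\Pi\,\chi_{[n,n+1]}\|\le M\mathrm e^{-c|m-n|}.
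\]
The trace norms of these operators are uniformly bounded, since $\|k(x)\|$ is. Using $\|\cdot\|_2^2\le\|\cdot\|\,\|\cdot\|_1$ and summing over $m\ge0>n$, we get
\[
\mathbf E\sup_{|g|\le1}\|\chi_+g(L)\Pi\chi_-\|_2^2<\infty.
\]
Averaging over independent signs $g(\lambda_j)=\pm1$ on finite sets of eigenvalues gives \eqref{sum}. The sum increases with $E$. So, almost surely, Proposition \ref{loc} applies for all $E$.

\subsection{A limit of multisolitons that is not primitive}
Let $q\in\mathcal R_3$ correspond, by Proposition \ref{ML}, to
\[
\mathrm d\nu=\chi_{(-2,-1)}(s)\dd s+\sum_{j\ge1}2^{-j}\delta_{s_j},\qquad s_j=\tfrac32+2^{-j-2}.
\]

\begin{proposition}\label{counter}
For no $E\ge-1$ and no background is $q$ a dressing by finite data below $E$. In particular, $q$ is not a primitive potential.
\end{proposition}

\begin{proof}
Let $\Lambda=(-4,-1)$. By \eqref{nu}, $L^+$ has pure point spectrum in $\Lambda$, with eigenvalues $-s_j^2$. The function $m_-$ extends continuously to $\Lambda$ with $\operatorname{Im}m_-=\pi$. The entries of $\mathbf M$ are $G$, $-\frac12-m_-G$ and $m_-+m_-^2G$. They are locally bounded near $\Lambda$, so $L$ is purely absolutely continuous there.

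Suppose \eqref{angle} holds. The wave operators for $L$ and $L^-\oplus L^+$ exist and are complete \cite[Theorem XI.9]{RS}. Since $L^+$ has no absolutely continuous spectrum in $\Lambda$,
\[
\|\chi_-\mathrm e^{\mathrm i\tau L}f\|\to\|f\|\quad(\tau\to\infty),\qquad f\in\Ran\chi_\Lambda(L).
\]
By \eqref{angle}, $\chi_\Lambda(L)\MM_-=0$. Hence $\Ran\chi_\Lambda(L)\subset\MM_+$.

Let $f_j$ be the normalized eigenfunctions of $L^+$, extended by zero. Choose $g\in C_c(\Lambda)$ equal to $1$ at all the points $-s_j^2$. The operator $g(L)-g(L^-\oplus L^+)$ is compact and $f_j\to0$ weakly. So $g(L)f_j-f_j\to0$. Thus $g(L)f_j\in\MM_+$, while both $\|g(L)f_j\|$ and $\|\chi_+g(L)f_j\|$ tend to $1$. This contradicts \eqref{angle}, and Theorem \ref{T4} gives the claim.
\end{proof}

\section{Appendix}

\subsection{Time evolution of half-line integrals}

\begin{lemma}\label{time}
Let $q$ be a bounded solution and $\phi$ a vector solution. If $\int_0^\infty\phi\phi^*$ is bounded at $t=0$, then $(A,\phi,\int_x^\infty\phi\phi^*)$ is a node. The same holds for $-\int_{-\infty}^x\phi\phi^*$ under the corresponding assumption. If both assumptions hold, $\int_\R\phi\phi^*$ is independent of $t$.
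\end{lemma}

\begin{proof}
Fix $x$. For $x_1>x$ let
\[
\mathcal N(t)=\sup_{\|f\|=1}\big(\|\ip\phi f\|_{L^2(x,x_1)}+\|\ip{\phi'}f\|_{L^2(x,x_1)}\big).
\]
Since $\phi''=(q-A)\phi$, interpolation bounds $\mathcal N(0)$ independently of $x_1$. The pair $(\phi,\phi')$ obeys a linear ODE in $t$ whose coefficients are polynomials in $A,q,q',q''$. By Gronwall's inequality, $\mathcal N(t)$ is bounded independently of $x_1$, locally uniformly in $t$. In particular, $\ip{Tf}f$ is integrable over $(x,\infty)\times[0,t]$.

Now integrate $\partial_t\ip\phi f^2=\ip{Tf}f'$ over $(x,x_1)\times[0,t]$. Let $x_1\to\infty$ along a sequence on which the boundary term vanishes. This gives the second identity in \eqref{node}. The first is clear, and the third is Green's formula. The last claim holds because two nodes with the same vector solution differ by a constant.
\end{proof}

\subsection{The essential norm of $X$}

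\begin{lemma}\label{ess}
If $\rho$ and $\sigma_+$ have finite derivatives $d_0$ and $d_+$ at $E$, then the essential norm of $X$ is at most $\pi\sqrt{d_0d_+}$.
\end{lemma}

\begin{proof}
Let $f\in\HH_1$, and let $F\in L^2(\rho)$ represent it. With $\psi_+(0)=1$, the function $f-f(0)\psi_+$ lies in the domain of $L^+$. So (W1) gives
\[
\zeta\,U_+f(\zeta)-U_+Lf(\zeta)=f(0)=\int F\dd\rho.
\]
On spectral subspaces where $\lambda\le E-\varepsilon$ and $\zeta\ge E$ is bounded, this Sylvester equation for $X$ has a unique solution. Hence $X$ is the integral operator with kernel $1/(\zeta-\lambda)$, $\lambda<E\le\zeta$.

Let $X_\varepsilon$ be its part with $\lambda$ and $\zeta$ both within $\varepsilon$ of $E$. The rest is Hilbert--Schmidt, because $\int(1+\zeta^2)^{-1}\dd\sigma_+<\infty$. We have
\[
\frac1{\zeta-\lambda}=\int_0^\infty\mathrm e^{-\tau|\zeta-E|}\mathrm e^{-\tau|\lambda-E|}\dd\tau.
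\]
Thus $X_\varepsilon=\mathcal L_+^*\mathcal L_0$, where $\mathcal L_0$ and $\mathcal L_+$ are Laplace transforms into $L^2(\R_+)$ with respect to the truncations of $\rho$ and $\sigma_+$. The kernel of $\mathcal L_0\mathcal L_0^*$ is
\[
\int_{(E-\varepsilon,E)}\mathrm e^{-(\tau_1+\tau_2)(E-\lambda)}\dd\rho(\lambda)\le\frac{d_0+o(1)}{\tau_1+\tau_2},\qquad\varepsilon\to0,
\]
uniformly in $\tau_1,\tau_2$. Hilbert's inequality gives $\|\mathcal L_0\|^2\le\pi d_0+o(1)$. In the same way, $\|\mathcal L_+\|^2\le\pi d_++o(1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM94} A. Boutet de Monvel and V. Marchenko, \emph{Generalization of the Darboux transform}, Mat. Fiz. Anal. Geom. 1 (1994).
\bibitem{BM97} A. Boutet de Monvel and V. Marchenko, \emph{The Cauchy problem for nonlinear Schr\"odinger equation with bounded initial data}, Mat. Fiz. Anal. Geom. 4 (1997).
\bibitem{CKV} A. Chapouto, R. Killip and M. Vi\c{s}an, \emph{Bounded solutions of KdV: uniqueness and the loss of almost periodicity}, Duke Math. J. 173 (2024).
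\bibitem{Deift} P. Deift, \emph{Applications of a commutation formula}, Duke Math. J. 45 (1978).
\bibitem{DZZ} S. Dyachenko, D. Zakharov and V. Zakharov, \emph{Primitive potentials and bounded solutions of the KdV equation}, Physica D 333 (2016).
\bibitem{GKZ} F. Gesztesy, W. Karwowski and Z. Zhao, \emph{Limits of soliton solutions}, Duke Math. J. 68 (1992).
\bibitem{GST} F. Gesztesy, B. Simon and G. Teschl, \emph{Spectral deformations of one-dimensional Schr\"odinger operators}, J. Anal. Math. 70 (1996).
\bibitem{GT} F. Gesztesy and G. Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{GJZZ} T. Grava, R. Jenkins, X. Zhang and Z. Zhang, \emph{Inverse scattering for the focusing nonlinear Schr\"odinger equation with elliptic background and full soliton gas}, arXiv:2606.08321.
\bibitem{HSS} E. Hamza, R. Sims and G. Stolz, \emph{A note on fractional moments for the one-dimensional continuum Anderson model}, J. Math. Anal. Appl. 365 (2010); arXiv:0907.4771.
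\bibitem{HMM} R. Hryniv, B. Melnyk and Ya. Mykytyuk, \emph{Inverse scattering for reflectionless Schr\"odinger operators with integrable potentials and generalized soliton solutions for the KdV equation}, arXiv:2006.12782.
\bibitem{HMR} I. Hur, M. McBride and C. Remling, \emph{The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{KKZ} X. Kong, S. Kotani and S. Zhang, \emph{Global flows for the KdV hierarchy with initial conditions having no restriction on Schr\"odinger spectra}, arXiv:2611.29422.
\bibitem{Kotani} S. Kotani, \emph{KdV flow on generalized reflectionless potentials}, Zh. Mat. Fiz. Anal. Geom. 4 (2008).
\bibitem{Kud} M. Kudryavtsev, \emph{Resolution of the Cauchy problem for the Toda lattice with non-stabilized initial data}, arXiv:math/0110293.
\bibitem{LT} C. Liaw and S. Treil, \emph{Rank one perturbations and singular integral operators}, J. Funct. Anal. 257 (2009).
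\bibitem{Lundina} D. Lundina, \emph{Compactness of the set of reflectionless potentials}, Teor. Funktsii Funktsional. Anal. i Prilozhen. 44 (1985).
\bibitem{Mar88} V. Marchenko, \emph{Nonlinear Equations and Operator Algebras}, Reidel, 1988.
\bibitem{Mar91} V. Marchenko, \emph{The Cauchy problem for the KdV equation with non-decreasing initial data}, in: What is Integrability?, Springer, 1991.
\bibitem{MS} V. Matveev and M. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.
\bibitem{Nabelek} P. Nabelek, \emph{Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions}, arXiv:1907.09667.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III}, Academic Press, 1979.
\bibitem{Ryb23} A. Rybkin, \emph{A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation}, arXiv:2208.00572.
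\bibitem{Ryb25} A. Rybkin, \emph{Continuous binary Darboux transformation as an abstract framework for KdV soliton gases}, arXiv:2512.12495.
\bibitem{Sak} A. Sakhnovich, \emph{Dressing procedure for solutions of nonlinear equations and the method of operator identities}, Inverse Problems 10 (1994).
\bibitem{Teschl} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.
\bibitem{Wang} Y. Wang, \emph{Global well-posedness of the Korteweg--de Vries equation with smooth non-decaying initial data}, arXiv:2612.41665.
\bibitem{ZZ} D. Zakharov and V. Zakharov, \emph{Generalized primitive potentials}, arXiv:1907.05038.
\bibitem{Zhu} X. Zhu, \emph{Direct scattering for the KdV equation with a step-like finite-gap potential: a Riemann--Hilbert approach}, arXiv:2603.02905.
\end{thebibliography}
\end{document}
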